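# Merging time of a dilute vortex gas in 2D decaying turbulence: when three-body interactions suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-body theory of vortex aggregation predicts a merging rate of order $\varepsilon^2$, where $\varepsilon$ is the merging distance divided by the mean vortex spacing, and hence a density decay exponent $\xi=1$. We test this rate in the full Kirchhoff dynamics of $N$ randomly placed vortices, with no closure and no effective noise. We prove that new close encounters are produced at a rate of order $\varepsilon^2$ if and only if some three circulations satisfy $\Gamma_1\Gamma_2+\Gamma_2\Gamma_3+\Gamma_3\Gamma_1=0$. Otherwise the rate per vortex is $O(\varepsilon^3)$, and it is $O(\varepsilon^4)$ if moreover no two circulations are opposite. These bounds hold up to logarithms, which carry the only dependence on $N$. For circulations $\pm\Gamma$ the rate lies between $\varepsilon^4$ and $\varepsilon^3$, and the first merger comes much later than the three-body theory predicts. A renormalization scheme in which the positions are redrawn after each merger has $\xi\le 4/5$ almost surely.

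## I. INTRODUCTION

Freely decaying two-dimensional turbulence organizes itself into coherent vortices, whose density decreases through mergers as $n\sim t^{-\xi}$. In the standard model, the vortices move as point vortices, and two of the same sign merge when their distance falls to a value $r_c$ comparable to their radius [1,2]. Conservation of energy and peak vorticity keeps $nr_c^4$ and $\Gamma/r_c^2$ constant, where $\Gamma$ is the typical circulation. With $\tau=(n\Gamma)^{-1}$, the decay is then fixed by the merging time:

$$\tau_{\rm merg}\sim\frac{\tau}{(nr_c^2)^{\alpha}},\qquad \xi=\frac{2}{1+\alpha}.\tag{1}$$

Simulations and experiments at moderate dilution give $\xi\approx0.7$–$0.75$ [2,3].

Sire and Chavanis [4] argued that the dilute limit has $\alpha=1$ and $\xi=1$, because mergers occur when a tight dipole hits a third vortex. Their evidence was a numerical renormalization group (RG) with circulations $\pm\Gamma$, a model of three vortices in an effective noise, and a mean-field count of dipoles. With Sopik, they later found $\alpha=3$ for two vortices in such a noise, and again $\alpha=1$ for three or four [5]. Other phenomenological theories give $\xi=2/3$ [6]. Dritschel and Zabusky [7] observed that strong interactions in a dilute gas involve three vortices, and related them to point-vortex collapse [8].

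A dipole leaves a collision with a single vortex with its width unchanged [8,9]. One must therefore ask how fast tight pairs are supplied. The rigorous results showing that collisions have probability zero [10] do not answer this question, since they do not distinguish a new tight pair from the return of an old one.

In this paper we bound the supply directly from the equations of motion. Section II states the result. In Section III we construct a nearly conserved size for a tight pair, which survives three-body collisions and exchanges of partner. Section IV derives the upper and lower bounds. Section V gives the consequences for $\xi$ and compares them with Refs. [4,5].

## II. KIRCHHOFF MODEL

### A. Generalities

We measure lengths in units of $n^{-1/2}$ and times in units of $\tau$. There are $N\ge4$ vortices in a periodic square of side $L=\sqrt N$, and the merging distance is $\varepsilon=r_c\sqrt n$. The circulations belong to a fixed finite set $\mathcal G$ of nonzero numbers. Positive constants $c,C$ depend only on $\mathcal G$, unless a subscript indicates a further dependence.

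The equations of motion are

$$\dot x_i=\sum_{j\ne i}\Gamma_jK(x_i-x_j),\qquad K=\nabla^\perp G,\qquad G(x)=\ln|x|+g(x/L).\tag{2}$$

Here $G$ is the periodic Green function, and $g$ is smooth and even on the closed unit cell, with $g(0)=0$. The initial positions are independent and uniform. The flow (2) exists almost surely for all times and preserves this distribution [10]. Brackets denote averages over it.

Let $r_{ab}$ be the distance between vortices $a$ and $b$. A group $T$ moving by itself conserves

$$E_T=\sum_{a<b\in T}\Gamma_a\Gamma_bG(x_a-x_b).$$

In the plane ($g=0$) it also conserves $I_T=\sum_{a<b}\Gamma_a\Gamma_br_{ab}^2$.

We have $|\nabla^kG(x)|\le C_k|x|^{-k}$ for $k\ge1$, and hence

$$|K(x-x_a)-K(x-x_b)|\le \frac{C\,r_{ab}}{|x-x_a|\,|x-x_b|}.\tag{3}$$

Let $u_T(x)=\sum_{l\notin T}\Gamma_lK(x-x_l)$ be the velocity induced by the vortices outside $T$. Averaging with the positions in $T$ fixed gives, for $a,b\in T$,

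$$\langle|u_T(x_a)|\rangle_T\le C\sqrt{\ln N},\qquad \langle|u_T(x_a)-u_T(x_b)|\rangle_T\le Cr_{ab}\ln\frac{L}{r_{ab}}.\tag{4}$$

For the first bound, vortices within unit distance contribute $O(1)$ in absolute mean, and the others give independent centered terms of total variance $O(\ln N)$. The second bound is the integral of Eq. (3).

### B. Fresh encounters

Fix a large number $A$. A pair $e$ is *close* when its length $r_e$ is less than $A\varepsilon$. Consider all couples $(e,s)$ such that $e$ is close at time $s\in[0,t']$. Link $(e,s)$ to $(e,s')$ if $e$ stays close between these times. Link $(e,s)$ to $(e',s)$ if the two pairs share a vortex. The connected classes are the *episodes* of $[0,t']$. For example, a tight dipole which travels and exchanges partners forms a single episode.

A *fresh encounter* at time $t'$ is an episode of $[0,t']$ with two properties:

- it does not reach back to time $0$;
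- it contains a like-sign pair of length at most $\varepsilon$ at time $t'$, and at no earlier time.

Let $M(t)$ be the number of fresh encounters up to time $t$ under the flow (2). Their rate per vortex is

$$\nu=\frac{\langle M(t)\rangle}{Nt}.$$

### C. Main result

A pair is *neutral* if $\Gamma_i+\Gamma_j=0$. A triple is *collapsing* if

$$V_T=\Gamma_i\Gamma_j+\Gamma_j\Gamma_l+\Gamma_l\Gamma_i=0 .$$

Let $f_2N^2$ be the number of neutral pairs and $f_3N^3$ the number of collapsing triples. Put $\Lambda=\ln(L/\varepsilon)$.

**Theorem.** *There is $A_0$, depending only on $\mathcal G$, such that for all $A\ge A_0$, $\varepsilon\le c$, $N\ge4$ and $t>0$,*

$$\nu\le C\left(f_3\,\varepsilon^2+f_2\,\varepsilon^3\Lambda^{3/2}+\varepsilon^4\Lambda^2\right).\tag{5}$$

*If in addition $t\ge1$ and $\varepsilon^2\Lambda\le c_A$, then*

$$\nu\ge c\,f_3\,\varepsilon^2 .\tag{6}$$

*Under the same conditions, a gas with $N/2\ge3$ vortices of each circulation $\pm1$ satisfies*

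$$c_A\,\varepsilon^4\le\nu\le C\varepsilon^3\Lambda^{3/2}.\tag{7}$$

A collapsing triple has, up to a global sign, $\Gamma_i,\Gamma_j>0$ and $\Gamma_l=-\Gamma_i\Gamma_j/(\Gamma_i+\Gamma_j)$. Thus $f_3=0$ whenever all the moduli differ by a factor less than 2.

The theorem bounds the time $t_m$ of the first merger in the aggregation model, whatever the rule for the merged vortex. Take $A=A_0$. A close pair exists initially with probability at most $CN\varepsilon^2$. If there is none, the first merger is a fresh encounter. For $f_3=0$ and $\varepsilon^2\Lambda\le1$, Eq. (5) therefore gives

$${\rm Prob}(t_m\le t)\le CN\varepsilon^2\left(1+t\,\varepsilon\Lambda^{3/2}\right).\tag{8}$$

The three-body theory predicts $t_m\sim(N\varepsilon^2)^{-1}$. By Eq. (8), the probability of a merger on that time scale tends to zero whenever $N\varepsilon^2\to0$. For fixed $N$, which is the setting of the RG in Ref. [4], it tends to zero for all $t\ll\varepsilon^{-3}\Lambda^{-3/2}$.

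## III. THE SIZE OF A TIGHT PAIR

### A. A conserved size for three vortices

For a pair $e=\{i,j\}$ of length $r$, put $S_e=G(x_i-x_j)$, which is essentially $\ln r$. For a third vortex $l$, put $T=e\cup\{l\}$ and $D_l=\min(r_{il},r_{jl})$. We seek a three-body invariant which reduces to $S_e$ whenever one vortex is far from the other two.

**Lemma 1.** *There are constants $c_0,B$ and, for each triple, a function $S_T$ of its positions, defined when its shortest side is at most $c_0$, with the following properties. If $r\le c_0$ and $D_l\ge r/2$, then $h_{el}=S_T-S_e$ is smooth and $|h_{el}|\le B$. If $e$ is neutral,*

$$h_{el}=\frac{\Gamma_l}{\Gamma_i}\left[G(x_l-x_j)-G(x_l-x_i)\right].\tag{9}$$

*If $e$ is not neutral, then for arbitrary vectors $v_a$,*

$$|h_{el}|\le C\frac{r^2}{D_l^2},\qquad\Big|\sum_{a\in T}v_a\cdot\nabla_ah_{el}\Big|\le C\frac{r^2}{D_l^2}\sum_{a<b}\frac{|v_a-v_b|}{r_{ab}},\tag{10}$$

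*and the derivative of $S_T$ along the motion of $T$ alone satisfies*

$$|(\dot S_T)_{\rm int}|\le C\frac{r^2}{D_l^2}+\frac C{r^2}\,\mathbf 1\{V_T=0,\ D_l\le Cr\}.\tag{11}$$

*Construction.* Put $\bar S=E_T/V_T$ if $V_T\ne0$, and $\bar S=\frac13\sum_{e\subset T}S_e$ otherwise. If the shortest side is neutral, set $S_T=\bar S$.

For a non-neutral side $e$, define

$$Q=\Gamma_i+\Gamma_j,\qquad z=x_i-x_j,\qquad y=x_l-x_j-\frac{\Gamma_i}{Q}z,\qquad \kappa=\frac{\Gamma_i\Gamma_j(Q+\Gamma_l)}{Q^2\Gamma_l}.$$

In the plane, $I_T=Q\Gamma_l(|y|^2+\kappa r^2)$. Choose $\delta$ so small that $|\kappa|\delta^2\le1/2$ and that, in the region $r\le\delta|y|$, the other two sides exceed $2r$ and are within a factor 2 of $|y|$. In this region set

$$J=G(y)+\frac\chi2\ln\Big(1+\frac{\kappa r^2}{|y|^2}\Big),\qquad \hat S=\frac{E_T-Q\Gamma_lJ}{\Gamma_i\Gamma_j}.$$

Here $\chi$ is a smooth function of $|y|/L$, equal to 1 below $1/8$ and to 0 above $1/4$. Without the term in $\chi$, $\hat S$ is proportional to the cluster energy used by Zbarsky [11]. That term makes the conservation exact in the plane. We have

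$$\hat S-S_e=\frac{\Gamma_l}{\Gamma_i\Gamma_j}\Big[\Gamma_iG\Big(y-\frac{\Gamma_j}Qz\Big)+\Gamma_jG\Big(y+\frac{\Gamma_i}Qz\Big)-QJ\Big].\tag{12}$$

The terms of order 0 and 1 in $z$ cancel. Expression (12) is therefore $O(r^2/|y|^2)$, its gradient in $z$ is $O(r/|y|^2)$, and its gradient in $y$ is $O(r^2/|y|^3)$.

Let $\eta(z,y)=\exp(\hat S-J)$, computed with $g=0$ and $\chi=1$. This function is scale invariant and is conserved by the planar motion. For small $\delta$ it is within a factor 2 of $r/|y|$. Let $\theta$ be a smooth function of $\eta$, equal to 1 below $\delta/8$ and to 0 above $\delta/4$. Then $\theta=1$ for $r\le\delta|y|/16$ and $\theta=0$ for $r\ge\delta|y|/2$, so it extends by zero outside the region. When $e$ is the shortest side, set

$$S_T=\bar S+\theta\,(\hat S-\bar S).\tag{13}$$

Finally, take $c_0$ small compared with $\delta$, and small enough that $|S_e-\ln r|\le1$ for $r\le c_0$.

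*Proof of the properties.* Let $e$ be any side with $r\le c_0$ and $D_l\ge r/2$. The cutoff of another side can be nonzero only if that side is shorter than $r/2$. Hence $S_T=\bar S$ if $e$ is neutral, and otherwise $S_T$ is given by Eq. (13) for this $e$.

If $e$ is neutral, then $V_T=-\Gamma_i^2$, which gives Eq. (9). That expression is bounded because $1/3\le r_{il}/r_{jl}\le3$.

Next let $e$ be non-neutral, with $r\ge\delta|y|/16$. All sides are then comparable to $r$, and $\chi=1$. The function $h_{el}$ is bounded and translation invariant, with gradient $O(1/r)$, which gives Eq. (10). The planar velocities and the planar gradient of $S_T$ are $O(1/r)$, and $g$ changes each by $O(r/L^2)$. If $V_T\ne0$, every ingredient of Eq. (13) is conserved in the plane, so $(\dot S_T)_{\rm int}=O(L^{-2})$. If $V_T=0$, this derivative is $O(r^{-2})$.

It remains to treat $r<\delta|y|/16$, where $S_T=\hat S$. Equation (10) follows from Eq. (12), and $(\dot S_T)_{\rm int}$ is proportional to $\dot J$. Put

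$$W=\Gamma_iK(x_l-x_i)+\Gamma_jK(x_l-x_j)-QK(y)=O(r^2/|y|^3).$$

The three-vortex equations read

$$\dot y=(1+\Gamma_l/Q)\,[QK(y)+W],\qquad \dot z=QK(z)+\Gamma_l[K(x_i-x_l)-K(x_j-x_l)].$$

For $|y|\le L/8$ they give

$$\dot J=\Big(1+\frac{\Gamma_l}Q\Big)W\cdot\nabla G(y)+\frac{\kappa r^2}{|y|^2+\kappa r^2}\Big(\frac{z\cdot\dot z}{r^2}-\frac{y\cdot\dot y}{|y|^2}\Big).$$

This vanishes when $g=0$, by conservation of $I_T$. Restoring $g$ changes $W$ by $O(r^2/L^3)$, $\nabla G(y)$ by $O(|y|/L^2)$, and the last bracket by $O(L^{-2})$. Thus $\dot J=O(r^2/|y|^2L^2)$.

For $|y|>L/8$, both $\dot r/r$ and $|\dot y|/|y|$ are $O(L^{-2})$. Every term of $\dot J$, including the derivative of $\chi$, is then $O(r^2/L^4)$. This proves Eq. (11). ∎

### B. A pair in the field of all the other vortices

Call a pair of length $r\le c_0$ *regular* if $D_l\ge r/2$ for all $l$. Extend $h_{el}$ to $D_l<r/2$ by Eq. (9) if $e$ is neutral, and by zero otherwise. Define

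$$Y_e=S_e+\sum_{l}h_{el},\qquad Z_{el}=\sum_{l'\ne l}h_{el'}.$$

Put $\lambda=\ln(L/r)$. Let $\beta_e=r\lambda^{1/2}$ for a neutral pair and $\beta_e=r^2\lambda$ otherwise. Let $n_e$ be the number of collapsing triples containing $e$.

**Lemma 2.** *Under the full dynamics,*

$$\langle|Z_{el}|\rangle_e\le C\beta_e,\qquad \langle\mathbf 1_{\rm reg}|\dot Y_e|\rangle_e\le C\Big(\lambda\beta_e+\frac{n_e}N\Big).\tag{14}$$

*Proof.* For a neutral pair, the terms (9) are independent and centered, with total variance at most $Cr^2\lambda$. This gives the first bound.

The conserved total energy equals $E_{\rm rest}-\Gamma_i^2Y_e$, where $E_{\rm rest}$ is the energy of the other $N-2$ vortices. Their mutual advection does not change $E_{\rm rest}$, so only the velocity induced by the dipole contributes to its derivative. By Eq. (3),

$$|\dot Y_e|\le C\sum_l\frac{r}{r_{il}\,r_{jl}}\,|u_{e\cup l}(x_l)|.\tag{15}$$

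By Eq. (4), the average is at most $Cr\lambda\sqrt{\ln N}\le C\lambda\beta_e$.

For a non-neutral pair, the first bound is the integral of Eq. (10). The motion of $e$ alone conserves $S_e$, so $\dot S_e$ is the sum over $l$ of its derivatives along the motions of the triples $T=e\cup l$. Adding the derivatives of the $h_{el}$ gives, for a regular pair,

$$\dot Y_e=\sum_l\Big[(\dot S_T)_{\rm int}+\sum_{a\in T}u_T(x_a)\cdot\nabla_ah_{el}\Big].$$

Average each term first over the vortices outside $T$. By Eqs. (4), (10) and (11), its absolute mean is at most

$$C\lambda\,\frac{r^2}{D_l^2}+\frac{C}{r^2}\,\mathbf 1\{V_T=0,\ D_l\le Cr\}.$$

Integrating over $x_l$ with $D_l\ge r/2$ and summing over $l$ gives $C(r^2\lambda^2+n_e/N)$. ∎

## IV. RATE OF FRESH ENCOUNTERS

### A. Counting tight pairs

We now construct a count of tight pairs which does not jump when partners are exchanged. In a triple $T$ with shortest side $m$, give the sides weights $p_{eT}$ proportional to $(2-r_e/m)_+$, normalized so that

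$$\sum_{e\subset T}p_{eT}=1.\tag{16}$$

A shortest side has weight at least $1/3$. It has weight 1 if both other sides are at least twice as long. Put

$$w_e=\prod_{T\supset e}p_{eT},\qquad w_{eT}=\prod_{T'\supset e,\ T'\ne T}p_{eT'}.$$

A pair with $r_e\le c_0$ and $w_e>0$ is regular.

Let $\tilde Y_e$ be $Y_e$ with the sum $\sum_lh_{el}$ truncated to the interval $[-B-1,B+1]$. Let $\Phi(s)$ equal 1 for $s\le\ln\varepsilon+B+2$, equal 0 for $s\ge\ln\varepsilon+B+3$, and be linear in between. With $A_1=\exp(2B+5)$, we have

$$\Phi(\tilde Y_e)=1\quad\text{if } r_e\le\varepsilon,\qquad \Phi(\tilde Y_e)=0\quad\text{if } r_e\ge A_1\varepsilon.$$

We assume $3A_1\varepsilon\le c_0$, set $\Phi(\tilde Y_e)=0$ for $r_e>c_0$, and take $A_0=4A_1$.

The functions $F_e=w_e\Phi(\tilde Y_e)$ are Lipschitz in time on any finite collision-free piece of trajectory. Their variation is controlled by

$$\Psi_e=w_e\Big|\frac d{dt}\Phi(\tilde Y_e)\Big|,\qquad \Psi_T=\Big|\sum_{e\subset T}\dot p_{eT}\,w_{eT}\,\Phi(\tilde Y_e)\Big|.$$

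A term of $\Psi_T$ can be nonzero only if $m<A_1\varepsilon$ and two sides are at most $2m$. All three sides are then at most $3m<A\varepsilon$, so they belong to the same episode. Let $F_{\mathcal C}(s)$ be the sum of $F_e$ over the pairs which belong to an episode $\mathcal C$ at time $s$. At almost every time,

$$|\dot F_{\mathcal C}|\le\sum_{e\in\mathcal C}\Psi_e+\sum_{T\subset\mathcal C}\Psi_T ,$$

where the last sum runs over triples whose three sides are in $\mathcal C$.

Suppose that $\mathcal C$ is a fresh encounter at time $t'$. Then $F_{\mathcal C}(0)=0$. At time $t'$, let $e$ be its shortest pair, so that $r_e\le\varepsilon$. The vortices within $2r_e$ of either end of $e$ are within $5r_e$ of one another. All their pairs thus belong to $\mathcal C$ and have length at least $r_e$. Comparing areas shows that there are at most 36 such vortices. Each contributes a factor at least $1/3$ to $w_e$, and every other vortex contributes 1. Hence $F_{\mathcal C}(t')\ge3^{-36}$.

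Distinct fresh encounters are disjoint as sets of couples $(e,s)$. At equal times they are different classes. At different times, an overlap would make the later one contain the earlier one, contrary to its definition. Summing over them and using stationarity gives

$$\langle M(t)\rangle\le Ct\Big(\sum_e\langle\Psi_e\rangle+\sum_T\langle\Psi_T\rangle\Big).\tag{17}$$

### B. Upper bound

Consider $\Psi_e$ for a regular pair. When the truncation is inactive, $\Psi_e\le|\dot Y_e|$. When it is active, Eq. (3) gives $\Psi_e\le|\dot S_e|\le C\sum_lD_l^{-2}$. In that case $|Z_{el}|\ge1$ for every $l$, because $|h_{el}|\le B$. In both cases,

$$\Psi_e\le\mathbf 1_{\rm reg}|\dot Y_e|+C\sum_l\frac{\mathbf 1\{D_l\ge r_e/2\}}{D_l^2}\,|Z_{el}|.$$

Since $Z_{el}$ does not depend on $x_l$, Lemma 2 gives

$$\langle\Psi_e\rangle_e\le C(\lambda\beta_e+n_e/N)\,\mathbf 1\{r_e<A_1\varepsilon\}.\tag{18}$$

In $\Psi_T$ the leading three-body contribution cancels. Indeed, Eq. (16) allows us to write

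$$\Psi_T=\Big|\sum_{e\subset T}\dot p_{eT}\big[w_{eT}\Phi(\tilde Y_e)-\Phi(S_T)\big]\Big|.$$

For a side with $\dot p_{eT}\ne0$ and $T=e\cup l$, we have $S_T=S_e+h_{el}$ with $|h_{el}|\le B$. It follows that $|\tilde Y_e-S_T|\le|Z_{el}|$. Moreover, $w_{eT}=1$ unless a fourth vortex lies within $2r_e$ of an end of $e$, which has probability $O(r_e^2)$. The square bracket is thus bounded by 1, and its absolute mean at fixed $T$ is at most $C(\beta_e+r_e^2)$.

The weights vary at a rate

$$|\dot p_{eT}|\le\frac C{m^2}+\frac Cm\sum_{a<b}|u_T(x_a)-u_T(x_b)|.$$

We use the mean of the bracket with the first term, and the bound 1 with the second. Equation (4) then gives

$$\langle\Psi_T\rangle_T\le C\sum_{e\subset T}\left(r_e^{-2}\beta_e+\lambda\right).$$

For a given $e$, the third vortex must lie within $3r_e$, and the mean number of such vortices is $O(r_e^2)$. Together with Eq. (18), this yields

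$$\sum_e\langle\Psi_e\rangle+\sum_T\langle\Psi_T\rangle\le C\sum_e\int_0^{3A_1\varepsilon}\Big(\lambda\beta_e+r^2\lambda+\frac{n_e}N\Big)\frac{r\,dr}N .$$

There are $f_2N^2$ neutral pairs and fewer than $N^2$ pairs in all, and $\sum_en_e=3f_3N^3$. The right-hand side is therefore at most $CN(f_3\varepsilon^2+f_2\varepsilon^3\Lambda^{3/2}+\varepsilon^4\Lambda^2)$. With Eq. (17), this proves Eq. (5) and the upper bound in Eq. (7).

### C. Lower bound from contracting orbits

**Lemma 3.** *Fix $k=3$ or $4$ circulations. Let $U$ be a compact set of planar relative configurations of volume $|U|>0$, each of diameter at most $1/2$. Suppose that every planar orbit arriving in $U$ at time 0 is free of collisions on $[-t_2,0]$. Suppose also that all its distances are at least 2 on $[-t_2,-t_1]$, and at least $2A$ at time $-t_2$. Then, for $t\ge1$ and $\varepsilon^2\Lambda$ small enough, each group $T$ with these circulations contributes at least*

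$$\frac{|U|\,\varepsilon^{2k-4}}{4t_1N^{k-1}}\;t\tag{19}$$

*to $\langle M(t)\rangle$, and the contributions of different groups add.*

*Proof.* In our applications $U,t_1,t_2$ depend only on $\mathcal G$ and $A$. By compactness, the distances on these orbits lie in an interval $[2\rho_1,\rho_2/2]$, with $\rho_1\le1/4$ and $\rho_2\ge A$. We use the same $\rho_1,\rho_2$ for all groups.

The probability that $T$ is in $\varepsilon U$ is $P=|U|\varepsilon^{2k-2}/N^{k-1}$. The event $\mathcal K$ that all distances in $T$ lie in $[\rho_1\varepsilon,\rho_2\varepsilon]$ has probability at most $C_AP$. Define

$$X=\frac{\mathbf 1_{\mathcal K}}\varepsilon\Big[\sum_{a<b\in T}|u_T(x_a)-u_T(x_b)|+\sum_{a\in T,\ l\notin T}\mathbf 1\{r_{al}\le2\rho_2\varepsilon\}\,|\dot x_a-\dot x_l|\Big].$$

Equation (4), applied to $T$ and to $T\cup l$, and the local integrability of $K$ give $\langle X\rangle\le C_AP\Lambda$.

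Call a time $s\ge t_2\varepsilon^2$ *good* for $T$ if three conditions hold:

- $T\in\varepsilon U$ at time $s$;
- no other vortex is within $2\rho_2\varepsilon$ of $T$ at time $s$;
- the integral of $X$ over the window $[s-t_2\varepsilon^2,s]$ is less than a small constant $\gamma_A$.

By stationarity and Markov's inequality, this has probability at least $P(1-C_A\varepsilon^2\Lambda)\ge P/2$.

Follow the group backward from a good time, with lengths in units of $\varepsilon$ and times in units of $\varepsilon^2$. While $\mathcal K$ holds, its relative motion obeys the planar equations, up to a perturbation of integrated size at most $\gamma_A+C_A\varepsilon^2$. For small $\gamma_A$ and $\varepsilon$, Gronwall's inequality keeps all distances within $\rho_1/2$ of their planar values. In particular, $\mathcal K$ holds throughout the window. The second sum in $X$ then prevents any other vortex from coming within $\rho_2\varepsilon$ of $T$.

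The group contains a like-sign pair, so it produces a fresh encounter during $[s-t_1\varepsilon^2,s]$. This encounter determines $T$, because $T$ is isolated. It also determines $s$ up to an interval of length $t_1\varepsilon^2$. Hence

$$t_1\varepsilon^2M(t)\ge\sum_T\int_{t_2\varepsilon^2}^t\mathbf 1\{s\text{ is good for }T\}\,ds .$$

Averaging, with $t_2\varepsilon^2\le1/2$, gives Eq. (19). ∎

### D. Collapse of three and of four vortices

For a collapsing triple, we use the classical self-similar solutions [8] and their stability when expanding [12]. We recall the argument. In the plane,

$$\frac{d\,r_{12}^2}{dt}=4\Gamma_3\Delta\,(r_{23}^{-2}-r_{13}^{-2})\tag{20}$$

and cyclically, where $\Delta$ is the signed area of the triangle. Put $\ell^2=\sum r_{ab}^2$. Since $V_T=0$, both $E_T$ and $I_T/\ell^2$ depend only on the shape, and $I_T$ vanishes on equilateral triangles.

Choose a nearby non-equilateral shape with $I_T=0$. There, the gradients of these two functions in the squared sides are proportional to $(\Gamma_a\Gamma_b/r_{ab}^2)$ and $(\Gamma_a\Gamma_b)$. They are independent, so the two functions are local coordinates on shapes. The chosen shape is therefore preserved by the motion. By Eq. (20) its size changes, and we choose the orientation for which it shrinks.

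Take a small closed coordinate box centered on this shape, on which all three derivatives (20) are below $-c$. Backward in time, $E_T$ is constant and $|I_T|/\ell^2$ does not increase. The shape stays in the box, and the squared sides grow at least linearly.

Lemma 3 now applies to the set $U$ of triangles with shape in the box and $1/4\le\ell\le1/2$. Neither $U$ nor $t_1$ depends on $A$. Summing Eq. (19) over the $f_3N^3$ collapsing triples proves Eq. (6).

For the lower bound in Eq. (7), we need a collapse with circulations $(1,1,1,-1)$. Gotoda [13] found a family of these numerically, and determined exactly the relative equilibria at its ends. We check that a collapse does branch from one of these equilibria.

Write the complex positions of the positive vortices, relative to the negative one, as $\zeta_0+\zeta_1$ and $\zeta_0-\frac12\zeta_1\pm\frac{i\sqrt3}2\zeta_2$. The planar equations become

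$$\frac{d}{dt}(\bar\zeta_0,\bar\zeta_1,\bar\zeta_2)=\frac{2i}3(-\partial_0f,\partial_1f,\partial_2f),\qquad f=\ln\frac{(\zeta_0+\zeta_1)\left[(2\zeta_0-\zeta_1)^2+3\zeta_2^2\right]}{\zeta_2\,(3\zeta_1^2+\zeta_2^2)} .$$

Set $\zeta_0=1$ and consider the system

$$\partial_1f=\mu\bar\zeta_1,\qquad\partial_2f=\mu\bar\zeta_2,\qquad|\zeta_1|^2+|\zeta_2|^2=1.\tag{21}$$

Since $f$ is homogeneous of degree zero, it implies $\partial_0f=-\mu$. Any solution therefore generates a self-similar motion, which collapses if ${\rm Im}\,\mu>0$.

For real unknowns, Eq. (21) reduces to $4(\zeta_1^2-\zeta_1)^2-12(\zeta_1^2-\zeta_1)-1=0$. Take the root $\zeta_1=(1+\sqrt5-\sqrt2)/2$, with $\zeta_2>0$. Substitution gives, for $\mu$ and for the Hessian in $(\zeta_1,\zeta_2)$,

$$\mu\approx-3.09,\qquad f''\approx\begin{pmatrix}1.22&2.51\\2.51&6.63\end{pmatrix}.$$

Linearize Eq. (21) in $(\zeta_1,\zeta_2,{\rm Re}\,\mu)$. Real variations are governed by $f''-\mu$, bordered by the constraint. This block is invertible because $f''-\mu$ is positive definite. Imaginary variations are governed by $f''+\mu$, which is invertible because its diagonal entries have opposite signs. The implicit function theorem thus gives solutions with small ${\rm Im}\,\mu>0$.

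Choose a point of diameter $1/4$ on such a collapsing orbit. Choose $t_1=t_2$ so that all distances exceeded $3A$ a time $t_2$ earlier. By continuous dependence, a small closed neighborhood $U$ of this point satisfies Lemma 3. There are at least $cN^4$ groups with signs $(+,+,+,-)$, so Eq. (19) gives $\nu\ge c_A\varepsilon^4$. This completes the proof of the theorem.

## V. PHYSICAL PICTURE

### A. Decay exponent

Consider the RG of Ref. [4] with circulations $\pm\Gamma$ and fixed $N$. Each merger multiplies $n$ by $q=1-1/N$, $r_c$ by $q^{-1/4}$, and $\Gamma$ by $q^{-1/2}$. We make one change: all positions are redrawn uniformly after each merger. This imposes at the start of every stage the mean-field statistics assumed by the kinetic theory.

At stage $k$ we have $\varepsilon_k\propto q^{k/4}$, $\tau_k\propto q^{-k/2}$ and $\Lambda_k=O(k)$. By Eq. (8), this stage lasts less than $\tau_k\varepsilon_k^{-3}k^{-3}$ with probability $O(\varepsilon_k^2+k^{-3/2})$. These probabilities are summable. By the Borel–Cantelli lemma, almost surely every sufficiently late stage lasts at least a constant times $q^{-5k/4}k^{-3}$. Since $n_k\propto q^k$,

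$$\liminf_{t\to\infty}\;n(t)\,t^{4/5}(\ln t)^{12/5}>0\qquad\text{almost surely.}\tag{22}$$

Thus $\xi\le4/5$ for this scheme.

More generally, one may assume that the gas stays spatially random and that each fresh encounter causes of order one merger. Then $\tau_{\rm merg}\sim\tau/\nu$, and Eq. (1) gives the table below. The middle column is proved, with $\nu=\varepsilon^{2\alpha}$ up to logarithms. The last column depends on the assumption just made.

| Circulations | Rate exponent | Decay exponent |
|---|---|---|
| A finite fraction of triples collapsing | $\alpha=1$ | $\xi=1$ |
| $\pm\Gamma$, in equal numbers | $3/2\le\alpha\le2$ | $2/3\le\xi\le4/5$ |
| No collapsing triple and no neutral pair | $\alpha\ge2$ | $\xi\le2/3$ |

### B. Comparison with the three-body theory

In the effective model of Refs. [4,5], a dipole feels a random strain of size $1/\tau$ and correlation time $\tau$, however fast it moves. Its width can then change by a finite factor in a time $\tau$. In the Kirchhoff gas, the leading part of the strain along its path is a total time derivative, which is absorbed into $Y_e$. The remainder, Eq. (15), is smaller by a factor $\varepsilon$, up to logarithms. The mean-field count of dipoles is correct for random positions, but these dipoles are renewed much more slowly than the effective model implies.

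The unmodified RG has a further feature: a merger can regenerate the dipole that caused it. Consider planar circulations $(1,1,-1)$. The invariants are $d=r_{13}r_{23}/r_{12}$, which is the width of the incoming dipole, and $\Omega=r_{13}^2+r_{23}^2-r_{12}^2$. They satisfy

$$r_{12}^2-2d\,r_{12}+\Omega=(r_{13}-r_{23})^2\ge0,\qquad\Omega\le2d\,r_{12}.$$

If $\Omega<d^2$, an orbit coming from infinity keeps $r_{12}>d$. Otherwise $r_{12}\ge\Omega/2d\ge d/2$. For $\Omega>d^2$, Eq. (20) shows that $r_{12}$ does decrease to $\Omega/2d$. A merger therefore requires $d\le2\varepsilon$, and it is possible for every $d<2\varepsilon$.

Suppose that the merged vortex is placed at the midpoint of vortices 1 and 2. Its squared distance to vortex 3 is

$$\frac\Omega2+\frac{\varepsilon^2}4\le d\varepsilon+\frac{\varepsilon^2}4\le\frac94\varepsilon^2 .$$

When all circulations are reset to a common modulus, as in Ref. [4], the new pair is a neutral dipole of width at most $3\varepsilon/2$. It can cause another merger, so a single episode may produce many. This may explain the value $\xi\approx1$ measured in that RG, although we have not proved it. Under the original merging rule [1,2], the merged vortex has circulation $\sqrt2\,\Gamma$. The new pair then rotates instead of traveling, and this regeneration does not occur.

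## VI. CONCLUSION

We have determined when a random point-vortex gas supplies close encounters at the three-body rate: this happens exactly when it contains collapsing triples. For vortices of equal strength, the supply is smaller by at least a factor $(nr_c^2)^{1/2}$, up to logarithms. The law $\tau_{\rm merg}\sim\tau/(nr_c^2)$ therefore fails for the first merger from random initial positions, and the RG with redrawn positions has $\xi\le4/5$. Reference [4] asked whether the dynamics depends on the distribution of vortex sizes. For the rate of fresh encounters, even the exponent does.

We have not determined $\xi$ when the correlations left by earlier mergers are kept, as in the unmodified RG or in a real fluid. The gap in Eq. (7) also remains open. The term $\varepsilon^3$ comes from adding the absolute values of small changes in dipole width. If their signs are effectively random, one expects $\alpha=2$.
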